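\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title[Synchronization in cooperative Schr\"odinger systems]{Synchronization in cooperative Schr\"odinger systems, and moving spheres under a Ricci lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive solutions of cooperative Schr\"odinger systems with any number of components, assuming no variational structure and no condition on the strength of the coupling. In $\R^n$, for equal frequencies and every subcritical exponent, each decaying solution of an irreducible system is a constant vector times the scalar ground state. This is the many-component form of Sirakov's conjecture. On manifolds with a Ricci lower bound, we prove the theorems of Obata, Gidas--Spruck, Bidaut-V\'eron--V\'eron and Caffarelli--Gidas--Spruck for cooperative systems, in the same range of parameters as for one equation. This gives the sharp frequency threshold for the non-synchronized solutions of Mazumdar and V\'etois. The main tool is a form of the method of moving spheres that needs no symmetry of the manifold.
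\end{abstract}
\maketitle

\section{Introduction}

Write $\Delta=\operatorname{div}\nabla$, and let $p_S=\frac{n+2}{n-2}$ for $n\ge3$ and $p_S=\infty$ for $n\le2$. A positive solution of
\begin{equation}\label{NLS}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^k a_{ij}u_j^{p-1}u_i,\qquad i=1,\dots,k,
\end{equation}
is \emph{synchronized} if its components are constant multiples of one function. If all solutions are synchronized, the system reduces to a single equation and linear algebra. We study when this happens for attractive coupling, that is, $a_{ij}\ge0$ for $i\ne j$.

\subsection*{Previous results}
In $\R^n$, for $k=2$, $p=3$, $n\le3$, $\lambda_1=\lambda_2>0$ and $a_{12}=a_{21}>0$, Sirakov \cite{Si} conjectured that the synchronized solution is the only positive one. Wei and Yao \cite{WY} proved this for strong coupling and for $n=1$. The weak coupling case was settled in 2026 by Chen, Liu, Wei and Yang \cite{CLWY}, by a Pohozaev argument that depends on the two-component cubic structure. For $k\ge3$, Byeon, Heo and Wang \cite{BHW} proved synchronization for cubic systems whose matrix $A=(a_{ij})$ is symmetric, has nonnegative entries and no zero row, and has exactly one positive eigenvalue. They describe the question as largely open for $k\ge3$. They also show that with two positive eigenvalues synchronization can fail in suitable domains.

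On closed manifolds, Mazumdar and V\'etois \cite{MV} proved synchronization for $k=2$, $\lambda_1=\lambda_2$ and strong coupling ($a_{11}<a_{21}$, $a_{22}<a_{12}$). For weak coupling they constructed non-synchronized solutions. For a single equation there is a sharp rigidity theory.
\begin{itemize}
\item If $\Ric\ge(n-1)g$, $1<p\le p_S$ and $(p-1)\lambda\le n$, then positive solutions of $-\Delta u+\lambda u=u^p$ are constant, except in the conformally invariant case on the round sphere \cite{Ob,GS,BV}.
\item On complete manifolds with $\Ric\ge0$, the equation $-\Delta u=u^p$ has no positive solution for $1<p<p_S$ \cite{GS}. For $p=p_S$, the only solutions are the bubbles of $\R^n$ classified in \cite{CGS}. After partial results including \cite{FMM,CM,CFP}, this was obtained in all dimensions in the recent preprint \cite{Rig}.
\end{itemize}
For cooperative systems, results of this kind have been obtained in $\R^n$ by moving planes or spheres; see for instance \cite{RZ,GL}. Those methods use the symmetries of the space.

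\subsection*{New results}
We consider the more general system
\begin{equation}\label{sys}
-\Delta u_i+\lambda_iu_i=f_i(u),\qquad u_i>0,\qquad i=1,\dots,k,
\end{equation}
where $f\in C^\infty((0,\infty)^k;\R^k)$. Solutions are classical, hence smooth. We call $f$ \emph{cooperative} if $\partial_jf_i\ge0$ for $j\neq i$. We call it \emph{irreducible} if the matrix $Df(\xi)$ is irreducible for every $\xi$; this is no condition when $k=1$.

For $1<p<p_S$, let $W$ be the positive radial solution of $-\Delta W+W=W^p$ in $\R^n$ that tends to zero at infinity. It is unique by Kwong's theorem \cite{Kw} (the case $n=1$ is elementary).

\begin{theorem}\label{A}
Let $n,k\ge1$ and $1<p<p_S$. Let $f$ be cooperative, irreducible and homogeneous of degree $p$, with $-C|\xi|^{p-1}\xi_i\le f_i(\xi)\le C|\xi|^p$. The solutions of \eqref{sys} in $\R^n$ with $\lambda_1=\dots=\lambda_k=1$ that tend to zero at infinity are exactly
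\[
u=c\,W(\cdot-x_0),\qquad x_0\in\R^n,\quad c\in(0,\infty)^k,\quad f(c)=c .
\]
\end{theorem}

This applies to \eqref{NLS} for every irreducible $A$ with nonnegative off-diagonal entries. Up to translation, the positive decaying solutions correspond to the positive solutions of the linear system $\sum_ja_{ij}c_j^{p-1}=1$. In particular there is at most one if $A$ is invertible. A symmetric matrix splits into irreducible blocks, so for symmetric $A$ all radial positive decaying solutions are synchronized even without irreducibility. This settles the question of \cite{BHW} in $\R^n$.

For the second theorem let $K\in\{0,1\}$. Set $\sn t=t$, $\cs t=1$, $d_*=\infty$ if $K=0$, and $\sn t=\sin t$, $\cs t=\cos t$, $d_*=\pi$ if $K=1$.

\begin{theorem}\label{B}
Let $(M,g)$ be a complete connected manifold without boundary, of dimension $n\ge2$, with $\Ric\ge(n-1)Kg$. Let $f$ be cooperative, and suppose that there are positive numbers $s_i\ge\frac{n-2}2$ such that
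\begin{equation}\label{hom}
f_i(t^{s_1}\xi_1,\dots,t^{s_k}\xi_k)\le t^{s_i+2}f_i(\xi)\qquad\text{for all $i$, all $\xi$ and all }t\ge1 .
\end{equation}
If $K=1$, assume $\lambda_i\le ns_i/2$ for all $i$. If $K=0$, assume $n\ge3$, and $\lambda_i=0$, $f_i\ge0$ for all $i$.

Suppose that \eqref{sys} has a nonconstant solution $u$. Then $n\geq 3$, and $(M,g)$ is isometric to the unit sphere $\Sp^n$ if $K=1$ and to $\R^n$ if $K=0$. Moreover, for some $i$, some $o\in M$ and some $\beta,c_i>0$,
\begin{equation}\label{bubble}
s_i=\frac{n-2}2,\qquad \lambda_i=\frac{n(n-2)}4K,\qquad u_i=c_i\Big(1+\beta\sn^2\frac{d(o,\cdot)}2\Big)^{-\frac{n-2}2}.
\end{equation}
If $f$ is irreducible, then \eqref{bubble} holds for every $i$, with the same $o$ and $\beta$.
\end{theorem}

No boundedness, decay, energy or volume growth assumption is made. Taking $s_i=2/(p-1)$ gives the following.

\begin{corollary}\label{C}
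Let $p\in(1,\infty)$, $p\le p_S$, and $a_{ij}\ge0$ for $i\ne j$.
\begin{enumerate}
\item Let $M$ be closed and connected, $n\geq2$, $\Ric\ge(n-1)g$, and $(p-1)\lambda_i\le n$ for all $i$. Then every positive solution of \eqref{NLS} is constant, unless $M=\Sp^n$, $p=p_S$ and some $\lambda_i$ equals $n(n-2)/4$. If $A$ is irreducible, every positive solution is synchronized, without exception.
\item Let $M$ be complete and connected, $n\ge3$, $\Ric\ge0$, $\lambda_i=0$ and $a_{ii}\ge0$ for all $i$, and $A\ne0$. If \eqref{NLS} has a positive solution, then $p=p_S$ and $M=\R^n$. If $A$ is irreducible, the solution is a synchronized bubble.
\end{enumerate}
\end{corollary}

The threshold in (1) is sharp for synchronization. Take $M=\Sp^n$, $k=2$, $\lambda_1=\lambda_2=\lambda>0$ and $A=\left(\begin{smallmatrix}1&b\\ b&1\end{smallmatrix}\right)$, and assume $(p-1)\lambda\notin\{2j(2j+n-1):j\ge1\}$. By \cite[Theorem 1.1(iii)]{MV}, non-synchronized solutions bifurcate at the value of $b$ for which $(p-1)\lambda\frac{1-b}{1+b}=n$. If $(p-1)\lambda>n$, this value is positive, so the system is cooperative. If $(p-1)\lambda<n$, it is negative, which shows that cooperativity cannot be dropped.

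To our knowledge, Theorem \ref{A} is the first synchronization theorem in $\R^n$ for $k\ge3$ that covers arbitrary attractive couplings, and Theorem \ref{B} is the first extension of the sharp scalar theory under a Ricci bound to general cooperative systems. For one equation with a power nonlinearity, Theorem \ref{B} gives a new proof of the results quoted above.

\subsection*{Method}
Neither proof compares one component with another. Instead we measure how fast each $\log u_i$ varies in space, and take the extremum over $i$. Cooperativity and the scaling hypothesis show that the extremal component satisfies a differential inequality \emph{in which $f$ does not appear}.

For Theorem \ref{A} the quantity is $-u_i'/(ru_i)$. The scalar shooting solutions are barriers for it, and we apply a sweeping argument of Serrin's type.

For Theorem \ref{B} the quantity is $u_i(x)/u_i(y)$. The Kelvin comparison in the method of moving spheres \cite{LZ} can be written as a bound on this ratio in terms of $d(x,y)$ alone. We study that bound by a two-point maximum principle in which $x$ and $y$ move at different speeds, determined by the solution. The mirror coupling and its use under Ricci bounds come from \cite{Ke,AC}. Couplings with two speeds were used for the heat flow in \cite{Ku}.

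\section{Proof of Theorem \ref{A}}

The listed functions are clearly solutions. Let $u$ be any solution that tends to zero at infinity.

\subsection*{Step 1: radial symmetry}
This is the moving plane argument of \cite{BS}. We include it because $f$ need not be $C^1$ up to the boundary of the cone.

Let $r=|x|$. The sum $S=\sum u_i$ satisfies $-\Delta S+S\le CS^p$, so $S\le Ce^{-r/2}$ by comparison. Hence, for large $r$,
\[
-\Delta S+(1-r^{-2})S\le0\le-\Delta u_i+(1+r^{-2})u_i .
\]
Let $G$ be a positive decaying radial solution of $\Delta G=G$ in $\{r>0\}$. Since $G'/G\to-1$, the functions $G_\pm=(1\pm r^{-1})G$ satisfy $(-\Delta+1)G_\pm=\mp(2+o(1))r^{-2}G$. Comparison gives $cG_+\le u_i\le S\le CG_-$ for large $r$. Thus $u$ takes its values in a convex cone $\{\xi\in(0,\infty)^k:\xi_j\le C\xi_i\text{ for all }i,j\}$. On this cone $|Df(\xi)|\le C|\xi|^{p-1}$, by homogeneity.

Let $x^t$ be the reflection of $x$ in $\{x_1=t\}$, and put $v^t(x)=u(x^t)-u(x)$ on $\{x_1>t\}$. Then $-\Delta v^t+v^t=Bv^t$, where $B(x)$ is the average of $Df$ on the segment from $u(x)$ to $u(x^t)$. This matrix is irreducible, with nonnegative off-diagonal entries.

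Suppose $\inf_{i,x}v_i^t(x)<0$. The infimum is attained at some $(i,x)$. There $v_i^t\ge(\sum_jB_{ij})v^t_i$, so $\sum_jB_{ij}\ge1$. On the other hand, $u_i(x^t)<u_i(x)$ implies $|B(x)|\le C|u(x)|^{p-1}$. Hence $|x|\le R$, with $R$ independent of $t$. In particular $v^t\ge0$ for $t\ge R$.

Let $t_0$ be the least number such that $v^t\ge0$ for all $t\ge t_0$. It is finite because $u\to0$. For $t\ge t_0$, the strong maximum principle, Hopf's lemma and irreducibility give two alternatives. Either $v^t\equiv0$, or every $v_i^t$ is positive and has nonzero gradient on $\{x_1=t\}$. The second is impossible at $t_0$: negative minima along a sequence $t\uparrow t_0$ accumulate at a point where some $v^{t_0}_i$ vanishes together with its gradient. So $v^{t_0}\equiv0$. The first is then impossible for $t>t_0$, since $u$ is not periodic. Thus $\partial_1u_i<0$ for $x_1>t_0$.

The same holds in every direction. After a translation, $u$ is therefore radial, with $u_i'(r)<0$ for $r>0$.

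\subsection*{Step 2: a comparison principle}
Put
\[
y_i=-\frac{u_i'}{ru_i},\qquad V_i=\frac{f_i(u)}{u_i}=1+ny_i+ry_i'-r^2y_i^2 .
\]
The functions $y_i$ are smooth and even, and positive for $r>0$. The function $f_i(\xi)/\xi_i$ is homogeneous of degree $p-1$. The chain rule and Euler's identity therefore give
\[
\frac{V_i'}r+(p-1)y_iV_i=\sum_{j\ne i}c_{ij}(y_i-y_j),\qquad c_{ij}=\frac{u_j\,\partial_jf_i(u)}{u_i}\ge0 .
\]
In other words,
\begin{equation}\label{Neq}
\cN[y_i]=\sum_{j\ne i}c_{ij}(y_i-y_j),
\end{equation}
where
\[
\cN[y]=y''+\frac{n+1}ry'-2y^2-2ryy'+(p-1)y\,(1+ny+ry'-r^2y^2).
\]
The operator $\cN$ does not depend on $f$. Its first two terms form the radial Laplacian of $\R^{n+2}$.

\begin{lemma}\label{smp}
Let $Y$ be smooth and even on $(-R,R)$, with $\cN[Y]=0$. Suppose that on $[0,R)$ either $Y\ge\max_jy_j$ or $Y\le\min_jy_j$. If $Y=y_i$ at one point of $[0,R)$, then $Y\equiv y_i$ on $[0,R)$.
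\end{lemma}

\begin{proof}
In the first case let $\phi=Y-y_i\ge0$. By \eqref{Neq},
\[
\cN[Y]-\cN[y_i]=\sum_{j\ne i}c_{ij}(y_j-y_i)\le\Big(\sum_{j\neq i}c_{ij}\Big)\phi .
\]
Regard $\phi$ as a radial function on the ball $B_R\subset\R^{n+2}$. Locally it satisfies $\Delta\phi\le C(\phi+|\nabla\phi|)$, so the strong maximum principle applies. In the second case use $\phi=y_i-Y$.
\end{proof}

Taking $Y=0$ shows that $y_i(0)>0$.

\subsection*{Step 3: the barriers}
We recall the scalar shooting picture \cite{BLP,Kw}. For $\alpha>1$ let $W_\alpha$ solve
\[
W_\alpha''+\frac{n-1}rW_\alpha'-W_\alpha+|W_\alpha|^{p-1}W_\alpha=0,\qquad W_\alpha(0)=\alpha,\quad W_\alpha'(0)=0 .
\]
Let $(0,R_\alpha)$ be the maximal interval on which $W_\alpha>0>W_\alpha'$. Put $Y_\alpha=-W_\alpha'/(rW_\alpha)$ on $[0,R_\alpha)$. The computation of Step 2 with $k=1$ gives $\cN[Y_\alpha]=0$. Exactly one of the following holds:
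\begin{itemize}
\item[(Z)] $R_\alpha<\infty$, $W_\alpha(R_\alpha)=0$ and $W_\alpha'(R_\alpha)<0$;
\item[(P)] $R_\alpha<\infty$, $W_\alpha(R_\alpha)>0$, $W_\alpha'(R_\alpha)=0$ and $W_\alpha''(R_\alpha)>0$;
\item[(G)] $R_\alpha=\infty$.
\end{itemize}
Conditions (Z) and (P) are open in $\alpha$, and $R_\alpha$ is continuous where they hold. In case (G), $W_\alpha$ decreases to $0$ or to $1$, and the limit $1$ is excluded by Sturm's oscillation theorem. By the uniqueness of $W$, case (G) occurs only for $\alpha=\alpha_*:=W(0)$.

As $\alpha\downarrow1$, $(W_\alpha-1)/(\alpha-1)$ converges in $C^2_{\rm loc}$ to the radial solution of $\Delta\phi+(p-1)\phi=0$ with $\phi(0)=1$, which oscillates. So (P) holds, $R_\alpha$ stays bounded, and $\sup Y_\alpha\to0$.

As $\alpha\to\infty$, $\alpha^{-1}W_\alpha(\alpha^{-(p-1)/2}r)$ converges in $C^2_{\rm loc}$ to the radial solution of $\Delta\phi+|\phi|^{p-1}\phi=0$ with $\phi(0)=1$. Since $p<p_S$, this solution has a first zero, and $-\phi'/r$ is bounded below by a positive constant up to that zero. So (Z) holds, $R_\alpha\to0$, and $\inf Y_\alpha\to\infty$.

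By connectedness, (P) holds on $(1,\alpha_*)$ and (Z) holds on $(\alpha_*,\infty)$.

\subsection*{Step 4: sweeping}
The function $D_i^\alpha=-W_\alpha'/r-y_iW_\alpha$ is continuous in $(\alpha,r)$, and equals $W_\alpha(Y_\alpha-y_i)$ on $[0,R_\alpha)$. At $r=R_\alpha$ it is positive in case (Z) and negative in case (P).

Consider the set of $\alpha\in(\alpha_*,\infty)$ such that $D_i^\alpha>0$ on $[0,R_\alpha]$ for all $i$. It is open, and it contains all large $\alpha$ by Step 3. It is also relatively closed. Indeed, at a limit point we have $D_i^\alpha\ge0$ for all $i$. By Lemma \ref{smp}, a zero of $D_i^\alpha$ would force $D_i^\alpha\equiv0$, contradicting $D_i^\alpha(R_\alpha)>0$. Hence $y_i<Y_\alpha$ on $[0,R_\alpha)$ for all $\alpha>\alpha_*$.

The same argument, starting from $\alpha$ near $1$ and using $y_i>0$ on $[0,\infty)$, gives $y_i>Y_\alpha$ on $[0,R_\alpha)$ for all $\alpha\in(1,\alpha_*)$.

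As $\alpha\to\alpha_*$, continuous dependence gives $R_\alpha\to\infty$ and $Y_\alpha\to-W'/(rW)$ locally uniformly. Therefore $u_i'/u_i=W'/W$ for every $i$. So $u=cW$, and the equation gives $f(c)=c$. \qed

\section{A two-point inequality}

The rest of the paper proves Theorem \ref{B}. Fix a nonconstant solution $u$.

\subsection*{Standard tools}
A pair $(x,y)$ is \emph{regular} if $y\ne x$ and $y$ is not in the cut locus of $x$. The distance $d=d(x,y)$ is smooth near regular pairs. If $K=1$, then $\operatorname{diam}M\le\pi$ by Myers' theorem, with equality only for $\Sp^n$ by Cheng's theorem \cite{Ch}. We also use the following facts.

\smallskip
\noindent\textbf{(F1)} If $w$ and $\Psi$ are smooth, $w-\Psi(d(x,\cdot))$ has a local maximum at $y\ne x$, and $\Psi'(d(x,y))>0$, then $(x,y)$ is regular. Indeed, $d(x,\cdot)$ is then touched from below at $y$ by a smooth function. This is impossible at a cut point, where the second difference quotients of $d(x,\cdot)^2$ are unbounded below \cite[Proposition 2.5]{CMS}.

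\smallskip
\noindent\textbf{(F2)} (Calabi's trick \cite{Ca}.) Let $z'$ be an interior point of a minimizing geodesic from $z$ to $x$. Then $d(z,z')+d(z',\cdot)$ is smooth near $x$ and touches $d(z,\cdot)$ from above at $x$. Its Laplacian at $x$ is at most $(n-1)/d(z',x)$.

\smallskip
\noindent\textbf{(F3)} (Bony's maximum principle \cite{Bo}; see also \cite[Proposition 4]{BrS}.) Let $X_1,\dots,X_n$ be smooth vector fields on an open subset of a Riemannian manifold. Let $F\le0$ be smooth, with $\sum_m\nabla^2F(X_m,X_m)\ge-C(|F|+|\nabla F|)$. Then $\{F=0\}$ is invariant under the local flow of each $X_m$, in both time directions.

\subsection*{The modulus}
For $\kappa>0$ define $\psi=\psi_\kappa$ by
\[
\sinh\frac{\psi(t)}2=\kappa\sn\frac t2 .
\]
Then $\psi'=\kappa\cs(t/2)/\cosh(\psi/2)$ lies in $(0,\kappa]$ on $[0,d_*)$, and $\psi'\to0$ as $t\to d_*$. Direct computation gives
\begin{gather}
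\psi'^2+K=\frac{\kappa^2+K}{\cosh^2(\psi/2)},\qquad \psi'\sinh\psi=\kappa^2\sn t,\qquad \partial_\kappa\psi=\frac2\kappa\tanh\frac\psi2\le t,\label{id1}\\
2(1+\cosh\psi)\psi''=-(\psi'^2+K)\sinh\psi,\qquad 2\psi'\,\frac{\cosh\psi\cs t-1}{\sn t}=(\psi'^2-K)\sinh\psi.\label{id2}
\end{gather}
Set
\begin{gather*}
w_i=-\frac{\log u_i}{s_i},\qquad \Phi_i(x,y)=w_i(y)-w_i(x),\qquad \Phi=\max_i\Phi_i,\qquad F_i=\Phi_i-\psi(d),\\
q(x,y)=\frac{\sinh(\Phi(x,y)/2)}{\sn(d(x,y)/2)},\qquad Q(x)=\sup_{y\ne x}q(x,y).
\end{gather*}
Thus $Q(x)\le\kappa$ if and only if $F_i(x,\cdot)\le0$ for all $i$. Letting $y\to x$ gives $|\nabla w_i|\le Q$. In particular $Q\not\equiv0$.

To see the meaning of $Q$, let $M=\R^n$. If $x$ lies inside a sphere of centre $x_0$ and radius $1/\kappa$, and $y$ is its inverse, then $e^{\psi(d)}=|y-x_0|/|x-x_0|$. So for $s_i=\frac{n-2}2$, the bound $Q\le\kappa$ says that each $u_i$ dominates its Kelvin transform outside every sphere of radius $1/\kappa$.

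\subsection*{The operator}
Define $\cH_iw=\Delta w-s_i|\nabla w|^2+\lambda_i/s_i$. If $v=e^{-s_iw}$, then $\cH_iw=(-\Delta v+\lambda_iv)/(s_iv)$.

Let $(x,y)$ be regular, let $w$ be smooth near $x$, and let $\tilde w$ be smooth near $y$. Put
\[
\varphi=\tilde w(y)-w(x),\qquad F=\varphi-\psi(d),\qquad a=e^{-\varphi/2},\qquad b=e^{\varphi/2}.
\]
Let $\gamma$ be the unit speed minimizing geodesic from $x$ to $y$. Choose a parallel orthonormal frame $e_1=\gamma',e_2,\dots,e_n$ along it. On $M\times M$ define
\[
X_1=(-ae_1,be_1),\qquad X_m=(ae_m,be_m)\quad(m\ge2),\qquad \cL=\sum_{m=1}^n\nabla^2(\,\cdot\,)(X_m,X_m).
\]
Locally, the $X_m$ can be chosen to be smooth vector fields. Finally put
\[
\chi(t)=\frac{a\sn(d-t)+b\sn t}{\sn d},\qquad J=2(n-1)\frac{\cosh\varphi\cs d-1}{\sn d}.
\]

\begin{lemma}\label{key}
\textup{(a)} We have $X_1d=a+b$, $X_md=0$ for $m\ge2$, and $\cL d\le J$. If $\cL d=J$, then $\chi e_2,\dots,\chi e_n$ are Jacobi fields, and hence $R(e_m,\gamma')\gamma'=Ke_m$ along $\gamma$ for $m\ge2$.

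\textup{(b)} Suppose that $d\le D$, $0\le\varphi\le\psi(d)$ and $|\nabla F|\le1$ at $(x,y)$. Then
\begin{equation}\label{main}
\cL F=T+\Theta_i+\psi'(d)\,(J-\cL d)+O(|F|+|\nabla F|),
\end{equation}
where
\[
T=b^2\cH_i\tilde w(y)-a^2\cH_iw(x),\qquad
\Theta_i=2\sinh\psi\Big[\Big(s_i-\frac{n-2}2\Big)\psi'^2+\frac{nK}2-\frac{\lambda_i}{s_i}\Big]\ge0 .
\]
The implied constant depends only on $n,\kappa,D,s_i,\lambda_i$. The value $D=\pi$ is allowed when $K=1$.
\end{lemma}

\begin{proof}
(a) The first derivatives are given by the first variation formula, and $\nabla^2d(X_1,X_1)=0$. For $m\ge2$, $\nabla^2d(X_m,X_m)$ is the index form of the Jacobi field with end values $ae_m$ and $be_m$. By the index lemma, it is at most the index form of $\chi e_m$, with equality only if $\chi e_m$ is that Jacobi field. Since $\chi''+K\chi=0$,
\[
\cL d\le\int_0^d\big((n-1)\chi'^2-\Ric(\gamma',\gamma')\chi^2\big)\,dt\le(n-1)\big[\chi\chi'\big]_0^d=J .
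\]

(b) We have $\cL F=b^2\Delta\tilde w(y)-a^2\Delta w(x)-(a+b)^2\psi''-\psi'\cL d$. Therefore $\cL F-T-\psi'(J-\cL d)$ equals
\[
s_i\big(b^2|\nabla\tilde w(y)|^2-a^2|\nabla w(x)|^2\big)-\frac{2\lambda_i}{s_i}\sinh\varphi-2(1+\cosh\varphi)\psi''-\psi'J .
\]
Both squared gradients equal $\psi'^2+O(|\nabla F|)$. Replacing $\varphi$ by $\psi$ then costs $O(|F|)$. For the last term this uses $\psi'\sinh\psi/\sn d=\kappa^2$. After these replacements, \eqref{id2} turns the expression into $\Theta_i$.
\end{proof}

When $w=\tilde w=w_i$ we have $F=F_i$, and $T$ equals
\[
T_i=\frac{a^2}{s_iu_i(x)}\Big(e^{(s_i+2)\Phi_i}f_i(u(y))-f_i(u(x))\Big).
\]
The structure of the system enters through the next lemma.

\begin{lemma}\label{coop}
Let $x$ lie in a fixed compact set. Suppose that $\sigma\ge0$ and $\Phi(x,y)\le\sigma\le\Phi_i(x,y)+1$. Then
\begin{equation}\label{coopineq}
f_i(u(x))\le e^{(s_i+2)\sigma}f_i(u(y))+C(\sigma-\Phi_i),
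\end{equation}
with $C$ independent of $x$, $y$ and $\sigma$. In particular, if $\Phi_i=\Phi\ge0$, then $T_i\ge0$. If in addition $T_i=0$, then $\Phi_j=\Phi$ for every $j$ with $\partial_jf_i(u(x))>0$.
\end{lemma}

\begin{proof}
Let $\xi_j=e^{s_j\sigma}u_j(y)=e^{s_j(\sigma-\Phi_j)}u_j(x)\ge u_j(x)$. By \eqref{hom}, $f_i(\xi)\le e^{(s_i+2)\sigma}f_i(u(y))$. Lowering $\xi_j$ to $u_j(x)$ for all $j\ne i$ does not increase $f_i$. Lowering $\xi_i$ to $u_i(x)$ afterwards changes $f_i$ by at most $C(\sigma-\Phi_i)$. This proves \eqref{coopineq}.

If $\Phi_i=\Phi\geq0$, take $\sigma=\Phi$ to get $T_i\ge0$. If also $T_i=0$, then $f_i(\xi)\le f_i(u(x))$, while $\xi\ge u(x)$ and $\xi_i=u_i(x)$. This forces $\xi_j=u_j(x)$ whenever $\partial_jf_i(u(x))>0$.
\end{proof}

\section{Moving almost extremal pairs apart}

The next lemma is a quantitative Hopf lemma. It moves an almost extremal pair apart while its first point stays in a controlled ball.

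\begin{lemma}\label{prop}
Let $0<\theta<\kappa$ and $0<D<d_*$, and put $\ell=2\int_0^De^{-\psi(t)}dt$. There is $\eta\in(0,\theta]$, depending only on $\theta,\kappa,D,n$ and the numbers $s_i,\lambda_i$, with the following property. If $Q\le\kappa$ on $\overline B_{3\ell}(z)$ and $Q(z)>\kappa-\eta$, then there are $x\in\overline B_{3\ell}(z)$ and $y\in M$ with
\[
d(x,y)\ge D,\qquad q(x,y)\ge\kappa-\theta .
\]
\end{lemma}

\begin{proof}
On the compact set $\Sigma=\{(x,y):x\in\overline B_{3\ell}(z),\ d(x,y)\le D\}$ define
\[
\zeta=\tau(d)+2\ell-\rho(x),\qquad E=e^{\alpha\zeta},\qquad h=(E-1)\,d,
\]
where $\tau(t)=2\int_0^te^{-\psi}$ and $\rho(x)=(\ell^2+d(z,x)^2)^{1/2}$. Note that $\zeta\le2\ell$. We will choose $\alpha$ large, then $\varepsilon>0$ small, and finally $\eta=\min\{\theta,\varepsilon(e^{\alpha\ell}-1)\}$. The constants $c,C>0$ below depend only on the data in the statement, and not on $\alpha$ or $\varepsilon$.

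Choose $y_0$ with $q(z,y_0)>\kappa-\eta$. If $d(z,y_0)\ge D$, we are done. Otherwise, at $(z,y_0)$ we have $\zeta\ge\ell$, and $\Phi-\psi>-\eta d$ by \eqref{id1}. Hence $\Phi-\psi+\varepsilon h$ has a positive maximum on $\Sigma$, attained at some $(x,y)$. Choose $i$ with $\Phi_i=\Phi$ there.

Since $F_i\le0$, we have $h>0$ at $(x,y)$. Hence $d>0$, $\zeta>0$, $x\in B_{3\ell}(z)$, and
\begin{equation}\label{small}
|F_i|\le\varepsilon E\,d\le\varepsilon e^{2\alpha\ell}d .
\end{equation}
If $d=D$ and $\varepsilon$ is small, this gives $q(x,y)\ge\kappa-\theta$, as required. It remains to exclude $d<D$. In that case $(x,y)$ is a local maximum of $F_i+\varepsilon h$.

The function $h$ is decreasing in $\rho$. By (F2), with $z'$ a midpoint when $x\ne z$, we may therefore assume that $\rho$ is smooth near $x$, with $|\nabla\rho|\le1$ and $\Delta\rho(x)\le2n/\ell$.

Let $h_d=E-1+\alpha\tau'E\,d$ be the derivative of $h$ in $d$ at fixed $\rho$. For small $\varepsilon$ we have $\psi'-\varepsilon h_d>0$, so $(x,y)$ is regular by (F1). Moreover
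\begin{equation}\label{grad}
|h_d|+|\nabla h|\le C(1+\alpha d)E,\qquad \nabla F_i=-\varepsilon\nabla h .
\end{equation}
Since $\psi(d)\ge cd$, for small $\varepsilon$ we also have $0\le\Phi_i\le\kappa d$, $|F_i|\le\log2$ and $|\nabla F_i|\le1$. It follows that $|J|\le C$ and $\tau'(d)\ge e^{-\Phi_i}=a^2$. As $ab=1$,
\[
X_1\zeta\ge(a+b)a^2-a=a^3\ge c .
\]
Consequently
\begin{align*}
\cL h&=h_d\,\cL d+2\alpha E(a+b)X_1\zeta+\alpha^2E\,d\sum_m(X_m\zeta)^2+\alpha E\,d\,\big((a+b)^2\tau''-a^2\Delta\rho\big)\\
&\ge h_d\,\cL d+(c\alpha-C)(1+\alpha d)E .
\end{align*}
By Lemma \ref{coop}, $T_i\ge0$. Combining \eqref{main}, \eqref{small}, \eqref{grad} and $|J|\le C$, we obtain
\[
0\ge\cL(F_i+\varepsilon h)\ge(\psi'-\varepsilon h_d)(J-\cL d)+\varepsilon(c\alpha-C)(1+\alpha d)E .
\]
The first term on the right is nonnegative. Choosing $\alpha>C/c$ gives a contradiction.
\end{proof}

\section{A contact pair forces rigidity}

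\begin{proposition}\label{rigid}
Let $\Omega=M$ if $K=1$, and let $\Omega$ be an open ball if $K=0$. Let $\kappa>0$, and suppose that $Q\le\kappa$ on $\overline\Omega$ and $Q<\kappa$ on $\partial\Omega$. Suppose that there is a \emph{contact pair}, that is, $x\in\overline\Omega$ and $y\ne x$ with $q(x,y)=\kappa$. Then the conclusions of Theorem \ref{B} hold.
\end{proposition}

\begin{proof}
For some $i$, the set
\[
\Gamma=\{(x,y)\in\overline\Omega\times M:\ x\ne y,\ F_i(x,y)=0\}
\]
is nonempty. It is closed in the complement of the diagonal. Each of its pairs has $x\in\Omega$, and so is a local maximum of $F_i$. By (F1), its pairs with $d<d_*$ are regular.

\smallskip\noindent\emph{Step 1: invariance of $\Gamma$.}
Near a pair of $\Gamma$, \eqref{coopineq} with $\sigma=\psi(d)$ gives $T_i\ge-C|F_i|$. By Lemma \ref{key},
\begin{equation}\label{bony}
\cL F_i\ge-C(|F_i|+|\nabla F_i|)
\end{equation}
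at all nearby regular pairs. By (F3), near each of its regular pairs $\Gamma$ is invariant under the flows of $X_1,\dots,X_n$.

We check that $\Gamma$ contains a regular pair. If it contains a pair with $d=d_*$, then $K=1$ and $M=\Sp^n\subset\R^{n+1}$. In that case $\sn(d/2)=|x-y|/2$, so $F_i$ is smooth off the diagonal. Let $\mathcal R$ be the reflection of $\R^{n+1}$ in $(x-y)^\perp$, and let $(\epsilon_m)$ be a local orthonormal frame at $y$. The fields $(a\mathcal R\epsilon_m,b\epsilon_m)$ are smooth near antipodal pairs, and at regular pairs they define the same operator $\cL$. So \eqref{bony} extends by continuity, and (F3) applies to these fields. At an antipodal pair they move $x+y$ with velocity $(a+b)\epsilon_m\ne0$. Their flows therefore produce pairs in $\Gamma$ with $d<\pi$.

At any regular pair of $\Gamma$, \eqref{main} gives
\[
0\ge\cL F_i=T_i+\Theta_i+\psi'(J-\cL d).
\]
All three terms are nonnegative, so all three vanish. From $\Theta_i=0$ we get $s_i=\frac{n-2}2$, hence $n\ge3$, and $\lambda_i=\frac{n(n-2)}4K$. If $f$ is irreducible, repeated use of the last assertion of Lemma \ref{coop} shows that every $F_j$ vanishes at this pair. In that case the rest of the argument applies to every index, starting from the same pair.

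\smallskip\noindent\emph{Step 2: the flow of $X_1$.}
Take a regular pair of $\Gamma$ and extend its geodesic $\gamma$ to $\R$. The flow of $X_1$ moves both points along $\gamma$. Parametrize the orbit by the distance $t$ between the two points, and write it as $(\gamma(r_-(t)),\gamma(r_+(t)))$. Since $b/a=e^{\psi}$ on $\Gamma$,
\[
r_+-r_-=t,\qquad r_\pm'(t)=\pm\frac1{1+e^{\mp\psi(t)}} .
\]
Since $\Gamma$ is closed off the diagonal and its pairs with $d<d_*$ are regular, the orbit exists and stays in $\Gamma$ for all $t\in(0,d_*)$. Shift the parameter of $\gamma$ so that $r_-(t)=\int_t^{d_*}(1+e^{\psi})^{-1}$; this integral converges. Put $o=\gamma(0)$.

The intervals $[r_-(t),r_+(t)]$ exhaust $(0,d_*)$. So $\gamma$ is minimizing on $[0,d_*)$, and $R(e_m,\gamma')\gamma'=Ke_m$ there for $m\geq2$, by Lemma \ref{key}(a). The endpoints $r_\pm(t)$ cover $(0,d_*)$ except for one point.

Let $w=w_i\circ\gamma$. Since $\nabla F_i=0$ on $\Gamma$, we have $w'(r_\pm(t))=\psi'(t)$. Hence
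\[
\frac d{dt}w(r_\pm(t))=\frac d{dt}\log\big(1+e^{\pm\psi(t)}\big).
\]
Also $w(r_+)-w(r_-)=\psi$. So a constant multiple $v$ of $e^w$ satisfies $v(r_\pm)=1+e^{\pm\psi}$. At both endpoints $\cosh^2(\psi/2)=v^2/(4(v-1))$, and the first identity in \eqref{id1} becomes
\[
v'^2+Kv^2=4(\kappa^2+K)(v-1).
\]
Here $v'>0$ on $(0,d_*)$, so $v''+Kv=2(\kappa^2+K)$. Letting $t\to d_*$ gives $v'(0)=0$ and $v(0)=1+e^{-\psi(d_*)}$. Therefore
\begin{equation}\label{profile}
e^{w_i(\gamma(r))}=e^{w_i(o)}\Big(1+\beta\sn^2\frac r2\Big),\qquad 0\le r<d_*,
\end{equation}
where $\beta>0$ depends only on $\kappa$ and $K$. In particular $v'$ is a multiple of $\sn r$, so
\begin{equation}\label{ratio}
\frac{\sn r_+}{\sn r_-}=\frac{v'(r_+)}{v'(r_-)}=e^\psi=\frac ba .
\end{equation}

\smallskip\noindent\emph{Step 3: the other flows.}
Call a unit speed geodesic $\gamma$ \emph{good} if $(\gamma(r_-(1)),\gamma(r_+(1)))$ belongs to $\Gamma$ and has distance $1$. Step 2 applies to every good geodesic.

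For $m\ge2$ the flow of $X_m$ preserves $\Gamma$ and $d$, so it deforms a good geodesic through good geodesics. At each time, the variation field is the Jacobi field with values $ae_m$ at $r_-(1)$ and $be_m$ at $r_+(1)$. By \eqref{ratio} and the curvature identity, this field is $\mu\sn(r)\,e_m$, with $\mu=a/\sn r_-(1)>0$. Thus $\gamma(0)=o$ stays fixed, while $\gamma'(0)$ moves with velocity $\mu e_m$.

Compose the flows of $X_2,\dots,X_n$ and apply the inverse function theorem. This shows that the initial directions of good geodesics from $o$ form an open subset of the unit sphere of $T_oM$. This subset is also closed and nonempty, so it is the whole sphere.

Hence every geodesic from $o$ minimizes up to length $d_*$, has radial curvatures equal to $K$, and satisfies \eqref{profile}. If $K=0$, it follows that $\exp_o$ is an isometry from $\R^n$ onto $M$. If $K=1$, then $\operatorname{diam}M=\pi$ and $M=\Sp^n$. Finally, \eqref{profile} is the formula for $u_i$ in \eqref{bubble}.
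\end{proof}

\section{Proof of Theorem \ref{B}}

It remains to verify the hypotheses of Proposition \ref{rigid}.

\subsection*{The case $K=1$}
Here $M$ is compact and the $w_i$ are Lipschitz, so $\kappa=\sup_MQ\in(0,\infty)$. Apply Lemma \ref{prop} with $D=1$ and $\theta\to0$. It gives pairs with $d\ge1$ and $q\to\kappa$. A subsequence converges to a contact pair.

\subsection*{The case $K=0$}
Now each $u_i$ is superharmonic. Since $u$ is nonconstant, $M$ is noncompact. The rescaling $g\to c^2g$, $f\to c^{-2}f$ preserves the hypotheses and replaces $Q$ by $Q/c$. From now on $\psi=\psi_1$, so that
\begin{equation}\label{psi1}
1+t^2\le e^{\psi(t)}\le(1+t)^2 .
\end{equation}

We use the following lower bound. Suppose that $x_1,\dots,x_N$ have mutual distances at least $N+1$, and that $u_i\ge\delta>0$ on each $\overline B_1(x_l)$. Then
\begin{equation}\label{green}
u_i\ge\frac\delta2\sum_{l=1}^Nd(x_l,\cdot)^{2-n}\qquad\text{outside these balls.}
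\end{equation}
Indeed, by Laplacian comparison the sum is weakly subharmonic there. It tends to zero at infinity, and it is at most $1+(N-1)N^{2-n}\le2$ on the boundaries of the balls. So \eqref{green} follows from the maximum principle.

Taking $N=1$, we find that for $x$ in a compact set and $d(x,y)\ge1$,
\begin{equation}\label{growth}
\Phi_i(x,y)\le\frac{n-2}{s_i}\log d+C\le2\log d+C .
\end{equation}
Hence $Q$ is locally bounded.

\smallskip\noindent\emph{Step 1: there is a ball $\Omega$ with $\sup_{\partial\Omega}Q<\sup_\Omega Q$.}
Fix an integer $N>2\cdot4^{n-2}\max_ie^{s_i}$. Put $L=kN(N+21)+11$ and $D=4L$. Let $\eta$ be given by Lemma \ref{prop} for $\kappa=1$, $\theta=\frac12$ and this $D$. It does not depend on $g$ or $f$. By \eqref{psi1}, $3\ell<3\pi<10$, however large $D$ is.

There is a point $z$ with $Q(z)>0$ such that $Q\le(1+\eta)Q(z)$ on $\overline B_{L/Q(z)}(z)$. Otherwise, iteration would produce a Cauchy sequence along which $Q\to\infty$, contradicting local boundedness. After rescaling,
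\[
Q\le1\ \text{ on }\overline B_L(z),\qquad Q(z)>1-\eta .
\]
It suffices to show that $Q\le1-\eta$ on one of the spheres $\{d(z,\cdot)=l(N+21)\}$, $1\le l\le kN$.

Suppose not, and apply Lemma \ref{prop} at a point of each sphere where $Q>1-\eta$. We obtain pairs $(x_l,y_l)$ with
\[
d_l:=d(x_l,y_l)\ge4L,\qquad q(x_l,y_l)\ge\tfrac12 .
\]
The points $x_l$ lie in $B_{L-1}(z)$ and have mutual distances at least $N+1$. At least $N$ of these pairs satisfy $\Phi=\Phi_i$ with the same index $i$. Relabel them $1,\dots,N$, with $u_i(x_1)$ the smallest of the values $u_i(x_l)$.

Since $|\nabla w_i|\le1$ on $B_L(z)$, we have $u_i\ge e^{-s_i}u_i(x_1)$ on each $\overline B_1(x_l)$. Also $1<d(x_l,y_1)\le2d_1$. By \eqref{green},
\[
u_i(y_1)\ge\tfrac12Ne^{-s_i}u_i(x_1)(2d_1)^{2-n}.
\]
On the other hand, $q(x_1,y_1)\ge\frac12$ gives $e^{\Phi_i/2}\ge d_1/2\geq1$. Since $2s_i\ge n-2$,
\[
u_i(y_1)=u_i(x_1)e^{-s_i\Phi_i}\le u_i(x_1)(d_1/2)^{2-n}.
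\]
These two bounds contradict the choice of $N$. This completes Step 1.

Rescaling once more, we have a ball $\Omega$ centred at $z$ and a number $\kappa'\in(0,1)$ with
\[
\sup_{\overline\Omega}Q=1,\qquad Q\le\kappa'\ \text{ on }\partial\Omega .
\]

\smallskip\noindent\emph{Step 2: there is a contact pair.}
Suppose not. Then every $F_j$ is negative on $\overline\Omega\times M$ off the diagonal. Choose pairs $(x_\nu,y_\nu)\in\overline\Omega\times M$ with $q(x_\nu,y_\nu)\to1$ and $x_\nu\to x_0$, along which $\Phi=\Phi_i$ for a fixed $i$.

The points $y_\nu$ cannot accumulate at a point other than $x_0$, since that would give a contact pair. If they accumulate at $x_0$, then $Q(x_0)\ge|\nabla w_i(x_0)|\ge1$, so $x_0\in\Omega$. Lemma \ref{prop} at $x_0$, with a small fixed $D$ and $\theta\to0$, then gives a contact pair. Hence $y_\nu\to\infty$.

By the last identity in \eqref{id1},
\begin{equation}\label{limit}
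F_i(x_\nu,y_\nu)\to0 .
\end{equation}
Comparing \eqref{psi1} with \eqref{growth}, we see that $s_i=s:=\frac{n-2}2$. Write $r=d(z,y)$, and put
\[
U(x,y)=u_i(x)e^{-s\psi(d)},\qquad \Xi=u_i(y)-U=U\,\big(e^{s|F_i|}-1\big),\qquad P(y)=r^{2-n}+r^{1-n}.
\]
For $x\in\overline\Omega$ and large $r$, both $U$ and $P$ are comparable to $r^{2-n}$, and $\Xi>0$. We claim that, for $R$ large and then $\varepsilon>0$ small,
\begin{equation}\label{hopf}
\Xi\ge\varepsilon P\qquad\text{on }\overline\Omega\times\{r\ge R\}.
\end{equation}
This bounds $|F_i|$ away from zero on that set, which contradicts \eqref{limit}.

For small $\varepsilon$, \eqref{hopf} holds on $\{r=R\}$ by compactness. It also holds for $x\in\partial\Omega$, where $|F_i|\ge\psi_1(d)-\psi_{\kappa'}(d)\ge c>0$. Moreover $\liminf(\Xi-\varepsilon P)\ge0$ as $r\to\infty$. So if \eqref{hopf} fails, $\Xi-\varepsilon P$ has a negative minimum $-\delta$ at an interior point $(x,y)$.

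At this point $\Xi<\varepsilon P$, so $|F_i|\le C\varepsilon\le1$. Here and below, $C$ is independent of $R$ and $\varepsilon$. Lemma \ref{coop} with $\sigma=\psi(d)$ gives
\begin{equation}\label{one}
f_i(u(x))\le e^{(s+2)\psi}f_i(u(y))+C\varepsilon .
\end{equation}
The function $P$ is decreasing in $r$, and $P''+\frac{n-1}rP'=(n-1)r^{-n-1}$. By (F2) with $z'$ close to $z$, we may assume that $P$ is smooth near $y$ and that $\Delta P(y)\ge r^{-n-1}$.

Let $\tilde u=u_i-\varepsilon P+\delta$. Then $\tilde u(y')\ge U(x',y')$ near $(x,y)$, with equality at $(x,y)$. So, with $\tilde w=-s^{-1}\log\tilde u$, the function $\tilde w(y')-w_i(x')-\psi(d(x',y'))$ has a local maximum equal to zero at $(x,y)$. The pair is regular by (F1), and Lemma \ref{key} gives $T\le0$. This means
\begin{equation}\label{two}
e^{(s+2)\psi}\big(f_i(u(y))+\varepsilon\Delta P(y)\big)\le f_i(u(x)).
\end{equation}
Combining \eqref{one} and \eqref{two}, and using $2(s+2)=n+2$, we obtain
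\[
r^{-n-1}\le\Delta P(y)\le Ce^{-(s+2)\psi}\le Cr^{-n-2}.
\]
This is false when $R$ is large. So \eqref{hopf} holds, and the resulting contradiction shows that a contact pair exists.

In both cases Proposition \ref{rigid} applies, and Theorem \ref{B} follows. \qed

\end{document}
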